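\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\veps}{\varepsilon}
\newcommand{\liml}{\overset{\mathcal{L}}{\longrightarrow}}
\newcommand{\as}{\qquad\text{a.s.}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A coupling approach for the elephant random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elephant random walk, coupling, quadratic strong law,
law of the iterated logarithm, asymptotic normality}

\begin{abstract}
We give a short and elementary proof of Bercu's limit theorems for the
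elephant random walk, for every memory parameter $p$ and every law of the
first step. When $p\leq 3/4$, one variance estimate shows that the normalized
walk differs from a weighted sum of independent signs by a term which tends to
zero almost surely. The quadratic strong law, the law of the iterated logarithm
and the asymptotic normality follow, in the diffusive and critical regimes at
once. When $p>3/4$, one exponential inequality shows both that the walk has a
scaling limit and that this limit is not Gaussian. Its moments are read from a
two-term recursion.
\end{abstract}

\maketitle

\section{Introduction}

The elephant random walk (ERW) of Sch\"utz and Trimper \cite{ST} is a walk on
the integers in which each step is a copy, with probability $p$, or a reversal,
with probability $1-p$, of a uniformly chosen earlier step. Bercu \cite{B18}
described its long-time behavior in three regimes. For $p<3/4$ and for $p=3/4$,
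he proved a strong law, a quadratic strong law, a law of the iterated logarithm
(LIL) and a central limit theorem (CLT). For $p>3/4$, he proved the almost sure
and $\dL^4$ convergence of $S_n/n^{2p-1}$ and computed four moments of the
limit, in order to show that it is not Gaussian. Our aim is to prove all of
these results by simpler means.

\medskip
Several proofs are known for $p\leq 3/4$. The one in \cite{B18} invokes four
limit theorems for martingales: a strong law with a rate, a quadratic strong
law \cite{B04}, Stout's LIL \cite{Stout} and the CLT. Asymptotic normality had
been obtained earlier by Baur and Bertoin \cite{BB}, from functional limit
theorems for urns, and by Coletti, Gava and Sch\"utz \cite{CGS1}. The latter
authors also derived the LIL and the CLT together from a Brownian approximation
\cite{CGS2}. This is the shortest common proof of the two that we know. It
rests on the Skorokhod embedding of martingales, moment bounds for the
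embedding times, a theorem on Brownian increments and the Brownian LIL, and it
does not treat the quadratic strong law. The recent moment method of
Vishwakarma \cite{V} is elementary, but gives no almost sure result.

\medskip
We use none of these tools. The elephant's step at time $n$ is nearly a fair
coin toss, so it can be made equal to a fair coin toss with high probability.
The accumulated error is negligible by a second moment bound
(Lemma \ref{L-KEY}), and this is the only place where the memory has to be
dealt with. What remains is a weighted sum of independent signs. Its CLT is a
product of cosines, its quadratic strong law is a telescoping sum, and its LIL
is Kolmogorov's \cite{Kol}.

\medskip
The closest precedent for this plan is due to Kersting \cite{Ker}, who
approximated Robbins--Monro processes by weighted sums of independent variables
and deduced a LIL. Indeed $S_n/n$ obeys a recursion of Robbins--Monro type; see
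\cite{Z} for the ERW as a stochastic algorithm. Couplings and comparisons of
the ERW with the simple random walk were used by Qin \cite{Q} and by Curien and
Laulin \cite{CL} to study recurrence, and Qin's monotone coupling also gives
one-sided bounds in the LIL. To our knowledge, the sharp limit theorems for the
ERW have not been derived from such a coupling before.

\medskip
For $p>3/4$, the moments in \cite{B18} come from long summations of ratios of
gamma functions, and non-Gaussianity is deduced from the skewness and the
kurtosis. Much more is now known. All moments follow from a fixed-point
equation \cite{GLR} or from a branching process embedding \cite{Q}, and the
exact tails are found in \cite{GLRS}. Here we observe that the
Azuma--Hoeffding bound \cite{Az,Ho} gives convergence and non-Gaussianity
together, without any moment being computed. We then obtain the moments without
summing any series, by replacing the powers of $S_n$ with the elementary
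symmetric functions of the steps.

\medskip
Section \ref{S-E} constructs the walk together with the coin tosses, and
Section \ref{S-MR} states the results. Appendix \ref{A-A} contains the coupling
estimate. The almost sure results and the moments are proved in
Appendix \ref{A-B}, and the asymptotic normality in Appendix \ref{A-C}. So that
no work is hidden in a citation, Appendix \ref{A-D} recalls a short proof of
the case of Kolmogorov's theorem that we need. The only probabilistic
prerequisites are then Doob's convergence theorem and maximal inequality, the
lemmas of Kronecker and Borel--Cantelli, and L\'evy's continuity theorem.

\section{The elephant random walk}
\label{S-E}

Fix $p,q\in[0,1]$ and put $\alpha=2p-1$ and $\beta=2q-1$. The first step $X_1$
is $+1$ with probability $q$ and $-1$ otherwise. Given $X_1,\ldots,X_n$, one of
these $n$ steps is drawn uniformly, and $X_{n+1}$ equals it with probability
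$p$ and its opposite otherwise. The ERW is $S_n=X_1+\cdots+X_n$. Since
$(n+S_n)/2$ of the first $n$ steps are positive,
\[
\dP(X_{n+1}=1\mid X_1,\ldots,X_n)=\frac{1+\theta_n}{2},
\qquad\text{where}\qquad \theta_n=\frac{\alpha S_n}{n}.
\]

The results below depend only on the law of the walk, so we are free to choose
its construction. Let $U_1,U_2,\ldots$ be independent and uniform on $[-1,1]$,
let $\cF_n=\sigma(U_1,\ldots,U_n)$ and $\theta_0=\beta$, and define for
$n\geq0$
\begin{equation}
\label{COUPLING}
X_{n+1}=\sgn(U_{n+1}+\theta_n),\qquad \xi_{n+1}=\sgn(U_{n+1}),
\end{equation}
with $\sgn(0)=1$. Then $(S_n)$ is the ERW, the $\xi_n$ are independent
symmetric signs, and
\begin{equation}
\label{DISAGREE}
\dP(X_{n+1}\neq\xi_{n+1}\mid\cF_n)=|\theta_n|/2.
\end{equation}

As in \cite{B18,CGS1}, the drift is removed by an integrating factor. Set
$\veps_1=X_1$ and, for $n\geq1$,
\[
\veps_{n+1}=X_{n+1}-\theta_n,\qquad
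a_n=\frac{\Gamma(n)}{\Gamma(n+\alpha)}\sim n^{-\alpha}.
\]
All the $a_n$ are positive, except that $a_1=1/\Gamma(0)=0$ when $p=0$. From
$S_{n+1}=(1+\alpha/n)S_n+\veps_{n+1}$ and $(1+\alpha/n)a_{n+1}=a_n$, we get
\begin{equation}
\label{DEFM}
M_n:=a_nS_n=\sum_{k=1}^n a_k\veps_k.
\end{equation}
For $n\geq1$ we have $\dE[\veps_{n+1}\mid\cF_n]=0$ and $\dE[\veps_n^2]\leq1$.
In particular $(M_n)_{n\geq1}$ is a martingale.

\section{Main results}
\label{S-MR}

The following are the eight theorems of \cite{B18}, in their original order.
They hold for every $q\in[0,1]$.

\subsection{The diffusive regime}
Let $0\leq p<3/4$.

\begin{thm}
\label{T1}
Almost surely, $S_n/n\to0$.
\end{thm}

\begin{thm}
\label{T2}
Almost surely, and for either choice of sign,
\[
\lim_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\Bigl(\frac{S_k}{k}\Bigr)^2
=\frac1{3-4p},
\qquad
\limsup_{n\to\infty}\frac{\pm S_n}{\sqrt{2n\log\log n}}=\frac1{\sqrt{3-4p}}.
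\]
\end{thm}

\begin{thm}
\label{T3}
As $n\to\infty$, $S_n/\sqrt n\liml\cN\bigl(0,1/(3-4p)\bigr)$.
\end{thm}

\subsection{The critical regime}
Let $p=3/4$.

\begin{thm}
\label{T4}
Almost surely, $S_n/(\sqrt n\log n)\to0$.
\end{thm}

\begin{thm}
\label{T5}
Almost surely, and for either choice of sign,
\[
\lim_{n\to\infty}\frac1{\log\log n}
\sum_{k=2}^n\Bigl(\frac{S_k}{k\log k}\Bigr)^2=1,
\qquad
\limsup_{n\to\infty}\frac{\pm S_n}{\sqrt{2n\log n\log\log\log n}}=1.
\]
\end{thm}

\begin{thm}
\label{T6}
As $n\to\infty$, $S_n/\sqrt{n\log n}\liml\cN(0,1)$.
\end{thm}

\subsection{The superdiffusive regime}
Let $3/4<p\leq1$.

\begin{thm}
\label{T7}
The sequence $S_n/n^{2p-1}$ converges to a random variable $L$, almost surely
and in $\dL^s$ for every $1\leq s<\infty$. Moreover,
\begin{equation}
\label{SUBG}
\lim_{|t|\to\infty}\frac1{t^2}\log\dE[e^{tL}]=0.
\end{equation}
Unless $p=1$ and $q\in\{0,1\}$, the variable $L$ is neither constant nor
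Gaussian.
\end{thm}

\begin{thm}
\label{T8}
The limit $L$ satisfies
\begin{align*}
\dE[L]&=\frac{2q-1}{\Gamma(2p)},&
\dE[L^3]&=\frac{2p(2q-1)}{(2p-1)(4p-3)\Gamma(6p-3)},\\
\dE[L^2]&=\frac1{(4p-3)\Gamma(4p-2)},&
\dE[L^4]&=\frac{6(8p^2-4p-1)}{(8p-5)(4p-3)^2\Gamma(8p-4)}.
\end{align*}
\end{thm}

\begin{rem}
In \cite{B18}, the convergence is stated for $s=4$ and non-Gaussianity is
discussed for $q\in\{0,1/2,1\}$. The exception in Theorem \ref{T7} is not
mentioned there, but it is necessary, since the walk is then deterministic.
Property \eqref{SUBG} is also a consequence of the finer results of
\cite{GLR,GLRS}.
\end{rem}

\appendix

\section{The coupling approach}
\label{A-A}

Let $p\leq3/4$. We compare \eqref{DEFM} with the same sum built on the coin
tosses. For $n\geq2$, put
\[
W_n=\sum_{k=1}^na_k\xi_k,\qquad v_n=\sum_{k=1}^na_k^2,\qquad
Z_n=\frac{W_n}{\sqrt{v_n}},\qquad \sigma_n=\frac{\sqrt{v_n}}{a_n}.
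\]
Since $a_n^2\sim n^{2-4p}$, we have
\begin{equation}
\label{SCALES}
\begin{aligned}
v_n&\sim\frac{n^{3-4p}}{3-4p},&\qquad \sigma_n^2&\sim\frac n{3-4p}
&\qquad&\text{if }p<3/4,\\
v_n&\sim\log n,& \sigma_n^2&\sim n\log n&&\text{if }p=3/4.
\end{aligned}
\end{equation}
The two regimes differ only through these equivalents. We shall use twice that,
for martingale differences $D_n$ and constants $0<b_n\uparrow\infty$,
\begin{equation}
\label{KRON}
\sum_n\frac{\dE[D_n^2]}{b_n^2}<\infty
\quad\Longrightarrow\quad
\frac1{b_n}\sum_{k\leq n}D_k\to0\as
\end{equation}
Indeed, the series $\sum D_n/b_n$ is a martingale bounded in $\dL^2$, so it
converges, and Kronecker's lemma applies.

\begin{lem}
\label{L-KEY}
If $p\leq3/4$, then $S_n/\sigma_n-Z_n\to0$ almost surely.
\end{lem}

\begin{proof}
By \eqref{DEFM}, $\dE[M_n^2]\leq v_n$, so that $\dE|S_n|\leq\sigma_n$ for
$n\geq2$. Let $\delta_n=\veps_n-\xi_n$. Then $\delta_{n+1}$ is
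$X_{n+1}-\xi_{n+1}$ minus its conditional mean given $\cF_n$. Hence, by
\eqref{DISAGREE},
\[
\dE[\delta_{n+1}^2]\leq4\,\dP(X_{n+1}\neq\xi_{n+1})
=2\,\dE|\theta_n|\leq\frac{2\sigma_n}{n}.
\]
In view of \eqref{SCALES}, this gives
\[
\frac{\dE[(a_n\delta_n)^2]}{v_n}=\frac{\dE[\delta_n^2]}{\sigma_n^2}
=O\Bigl(\frac1{n\sigma_n}\Bigr)=O(n^{-3/2}).
\]
By \eqref{KRON},
$S_n/\sigma_n-Z_n=v_n^{-1/2}\sum_{k\leq n}a_k\delta_k\to0$ almost surely.
\end{proof}

\section{Proofs of the almost sure convergence results}
\label{A-B}

\subsection{The diffusive and critical regimes}

We recall Kolmogorov's LIL \cite{Kol} in the case of weighted signs; see
Appendix \ref{A-D} for a proof.

\begin{lem}
\label{L-KOL}
Let $(\xi_n)$ be independent symmetric signs and $(a_n)$ real numbers, positive
for $n\geq2$. Put $W_n=\sum_{k\leq n}a_k\xi_k$ and $v_n=\sum_{k\leq n}a_k^2$.
If $v_n\to\infty$ and $a_n^2=o(v_n/\log\log v_n)$, then
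\[
\limsup_{n\to\infty}\frac{\pm W_n}{\sqrt{2v_n\log\log v_n}}=1\as
\]
\end{lem}

\begin{proof}[Proof of Theorems \ref{T1}, \ref{T2}, \ref{T4} and \ref{T5}]
Let $f_n=a_n^2/v_n=\sigma_n^{-2}$. By \eqref{SCALES}, $f_n\log\log v_n\to0$, so
Lemma \ref{L-KOL} applies. Together with Lemma \ref{L-KEY}, it gives
\[
\limsup_{n\to\infty}\frac{\pm S_n}{\sigma_n\sqrt{2\log\log v_n}}=1\as
\]
By \eqref{SCALES}, this is the LIL of Theorems \ref{T2} and \ref{T5}, and it
implies Theorems \ref{T1} and \ref{T4}.

For the quadratic strong law, we follow the usual practice of looking at the
increments of $W_n^2/v_n$ (compare \cite{B04}). Because $\xi_k^2=1$, they are
simply
\[
Z_k^2-Z_{k-1}^2=f_k(1-Z_{k-1}^2)+D_k,
\qquad D_k=\frac{2a_kW_{k-1}\xi_k}{v_k}\qquad(k\geq3).
\]
The $D_k$ are martingale differences with $\dE[D_k^2]\leq4f_k$. Let
$H_n=f_3+\cdots+f_n$, so that $H_n\sim\log v_n$ by \eqref{SCALES}. As
$f_k/H_k^2\leq1/H_{k-1}-1/H_k$ for $k\geq4$, \eqref{KRON} shows that
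$D_3+\cdots+D_n=o(H_n)$ almost surely. Also $Z_n^2=O(\log\log v_n)=o(H_n)$ by
Lemma \ref{L-KOL}. Summing the increments therefore yields
\[
\frac1{H_n}\sum_{k=3}^nf_kZ_{k-1}^2\to1\as
\]
By Lemma \ref{L-KEY} and the triangle inequality for the $\ell^2$ norm with
weights $f_k/H_n$, we may replace $Z_{k-1}$ by $S_{k-1}/\sigma_{k-1}$. Since
$f_{k+1}\sim\sigma_k^{-2}$, we conclude that
\[
\frac1{\log v_n}\sum_{k=2}^n\frac{S_k^2}{\sigma_k^4}\to1\as
\]
By \eqref{SCALES}, this is the quadratic strong law of Theorems \ref{T2}
and \ref{T5}.
\end{proof}

\subsection{The superdiffusive regime}

Here $\alpha>1/2$, so $\rho_m=\sum_{k>m}a_k^2$ is finite and tends to zero.

\begin{proof}[Proof of Theorem \ref{T7}]
For $n\geq1$, we have Hoeffding's bound
$\dE[e^{t\veps_{n+1}}\mid\cF_n]\leq e^{t^2/2}$. Indeed, the logarithm of the
left side and its derivative vanish at $t=0$, and its second derivative is the
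variance of a law on $\{-1,1\}$, hence at most one. Since $|M_m|\leq ma_m$,
successive conditioning in \eqref{DEFM} gives, for $n\geq m\geq1$ and real $t$,
\begin{equation}
\label{EXP}
\dE[e^{tM_n}]\leq\exp\bigl(ma_m|t|+\rho_mt^2/2\bigr).
\end{equation}
Taking $m=1$ and $t=\pm1$, we see that the martingale $(M_n)$ is bounded in
every $\dL^s$. It thus converges to some $L$, almost surely and in every
$\dL^s$. So does $S_n/n^\alpha$, as $n^\alpha a_n\to1$.

By Fatou's lemma, \eqref{EXP} holds with $L$ in place of $M_n$. Hence
\[
\limsup_{|t|\to\infty}\frac1{t^2}\log\dE[e^{tL}]\leq\frac{\rho_m}{2}
\qquad\text{for every }m.
\]
Since $\rho_m\to0$ and $\log\dE[e^{tL}]\geq t\,\dE[L]$, this proves
\eqref{SUBG}. For a Gaussian variable, the limit in \eqref{SUBG} is half the
variance, so $L$ is not Gaussian unless it is constant. If $L$ is constant,
so is $a_2S_2=\dE[L\mid\cF_2]$, which forces $p=1$ and $q\in\{0,1\}$.
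\end{proof}

\begin{proof}[Proof of Theorem \ref{T8}]
Let $e_d(n)=\sum_{i_1<\cdots<i_d\leq n}X_{i_1}\cdots X_{i_d}$, so that
$e_0(n)=1$ and $e_1(n)=S_n$. For $d\geq2$, we have the classical Krawtchouk
recurrences (see \cite{FK})
\begin{align}
e_d(n+1)&=e_d(n)+X_{n+1}e_{d-1}(n),\label{K1}\\
S_ne_{d-1}(n)&=d\,e_d(n)+(n-d+2)\,e_{d-2}(n).\label{K2}
\end{align}
The first is clear. The second holds because multiplying a monomial by $X_i$
either adds the index $i$ or, as $X_i^2=1$, deletes it. Since
$n=o(n^{2\alpha})$, Theorem \ref{T7} and \eqref{K2} show by induction on $d$
that $d!\,e_d(n)/n^{d\alpha}\to L^d$ in every $\dL^s$. Moreover, by \eqref{K1}
and \eqref{K2}, the means $\mu_d(n)=\dE[e_d(n)]$ satisfy, for $d\geq2$,
\begin{equation}
\label{REC}
n\bigl(\mu_d(n+1)-\mu_d(n)\bigr)=d\alpha\,\mu_d(n)+g_d(n),\qquad \mu_d(1)=0,
\end{equation}
where $g_d(n)=\alpha(n-d+2)\mu_{d-2}(n)$.

We solve \eqref{REC} with the eigenfunctions of its left side, a familiar
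device for urns \cite{Pou}. For $\lambda\geq0$, let
\[
u_\lambda(n)=\prod_{k=1}^{n-1}\Bigl(1+\frac\lambda k\Bigr)
\sim\frac{n^\lambda}{\Gamma(1+\lambda)},
\qquad\text{so that}\qquad
n\bigl(u_\lambda(n+1)-u_\lambda(n)\bigr)=\lambda u_\lambda(n).
\]
If $g_d$ is a finite sum $\sum c_\lambda u_\lambda$ with every
$\lambda<d\alpha$, it follows that
\begin{equation}
\label{RULE}
\mu_d=\sum c_\lambda\frac{u_{d\alpha}-u_\lambda}{d\alpha-\lambda}
\qquad\text{and}\qquad
\dE[L^d]=\frac{d!}{\Gamma(1+d\alpha)}\sum\frac{c_\lambda}{d\alpha-\lambda}.
\end{equation}
Now $\mu_1=\beta u_\alpha$, whence $\dE[L]=\beta/\Gamma(1+\alpha)$. Next
$g_2=\alpha u_1$, whence $\mu_2=\alpha(u_{2\alpha}-u_1)/(2\alpha-1)$ and
$\dE[L^2]=1/((2\alpha-1)\Gamma(2\alpha))$. Using
$(n+\lambda)u_\lambda(n)=(1+\lambda)u_{1+\lambda}(n)$, we then find
\begin{align*}
g_3&=\alpha\beta(1+\alpha)(u_{1+\alpha}-u_\alpha),\\
g_4&=\frac{\alpha^2}{2\alpha-1}
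\bigl((1+2\alpha)u_{1+2\alpha}-(2+2\alpha)u_{2\alpha}-2u_2+3u_1\bigr).
\end{align*}
As $\alpha>1/2$, \eqref{RULE} applies in both cases and gives
\begin{align*}
\dE[L^3]&=\frac{6\alpha\beta(1+\alpha)}{\Gamma(1+3\alpha)}
\Bigl(\frac1{2\alpha-1}-\frac1{2\alpha}\Bigr)
=\frac{\beta(1+\alpha)}{\alpha(2\alpha-1)\Gamma(3\alpha)},\\
\dE[L^4]&=\frac{24\alpha^2}{(2\alpha-1)\Gamma(1+4\alpha)}
\Bigl(\frac{1+2\alpha}{2\alpha-1}-\frac{1+\alpha}{\alpha}
-\frac1{2\alpha-1}+\frac3{4\alpha-1}\Bigr)\\
&=\frac{6(2\alpha^2+2\alpha-1)}{(4\alpha-1)(2\alpha-1)^2\Gamma(4\alpha)}.
\end{align*}
It remains to substitute $\alpha=2p-1$ and $\beta=2q-1$.
\end{proof}

\section{Proofs of the asymptotic normality results}
\label{A-C}

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T6}]
A finite sum $\sum c_k\xi_k$ has characteristic function $\prod\cos(tc_k)$, and
$\log\cos x=-x^2/2+O(x^4)$ near zero. Hence, along any sequence of such sums,
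\begin{equation}
\label{COS}
\sum c_k^2\to1\ \text{ and }\ \max|c_k|\to0
\quad\Longrightarrow\quad \sum c_k\xi_k\liml\cN(0,1).
\end{equation}
Since $a_n^2/v_n\to0$ and $v_n\uparrow\infty$, we have
$\max_{k\leq n}a_k^2/v_n\to0$, so $Z_n\liml\cN(0,1)$. By Lemma \ref{L-KEY}, the
same holds for $S_n/\sigma_n$, and \eqref{SCALES} gives both theorems.
\end{proof}

\section{Kolmogorov's theorem for independent signs}
\label{A-D}

This appendix is classical and does not involve the ERW. For the lower bound,
we use the subdivision argument of de Acosta \cite{dA}.

\begin{proof}[Proof of Lemma \ref{L-KOL}]
Let $B(t)=\sum_{k:\,v_k\leq t}a_k\xi_k$ and $\phi(t)=\sqrt{2t\log\log t}$. Then
$B=W_n$ on $[v_n,v_{n+1})$, and $v_{n+1}\sim v_n$. By symmetry, it suffices to
show that $\limsup_{t\to\infty}B(t)/\phi(t)=1$ almost surely.

As $\cosh x\leq e^{x^2/2}$, Doob's inequality applied to $e^{\pm yB/t}$ gives
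\[
\dP\Bigl(\sup_{s\leq t}|B(s)|\geq y\Bigr)\leq2e^{-y^2/(2t)}\qquad(y,t>0).
\]
For $r>1$, $t=r^j$ and $y=r\phi(r^j)$, the bound is $2(j\log r)^{-r^2}$, which
is summable in $j$. By the Borel--Cantelli lemma,
$\limsup|B(t)|/\phi(t)\leq r^{3/2}$. Letting $r\downarrow1$, we obtain
\begin{equation}
\label{UPPER}
\limsup_{t\to\infty}|B(t)|/\phi(t)\leq1\as
\end{equation}

Now fix $r>1$ and $0<c<1$, and choose $x>0$ so large that a standard Gaussian
variable exceeds $cx$ with probability greater than $e^{-x^2/2}$. For large
$j$, cut $(r^{j-1},r^j]$ into $m_j=\lfloor2x^{-2}\log j\rfloor$ intervals of
equal length $h_j$, which is of order $r^j/\log j$. By hypothesis,
$a_k^2=o(h_j)$ uniformly over those $k$ for which $[v_{k-1},v_k]$ meets
$[r^{j-1},r^j]$. The increments of $B$ over the $m_j$ intervals therefore have
variance $h_j(1+o(1))$, uniformly. By \eqref{COS}, for large $j$, each of them
exceeds $cx\sqrt{h_j}$ with probability at least $e^{-x^2/2}$. They are
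independent, so
\[
\dP\bigl(B(r^j)-B(r^{j-1})>cxm_j\sqrt{h_j}\bigr)\geq e^{-m_jx^2/2}\geq\frac1j.
\]
These events are themselves independent, so almost surely infinitely many of
them occur. Since $xm_j\sqrt{h_j}\sim\sqrt{1-1/r}\,\phi(r^j)$, bounding
$B(r^{j-1})$ by \eqref{UPPER} yields
\[
\limsup_{j\to\infty}\frac{B(r^j)}{\phi(r^j)}
\geq c\sqrt{1-\frac1r}-\frac1{\sqrt r}\as
\]
We conclude by letting $c\uparrow1$ and $r\to\infty$ along sequences.
\end{proof}

\end{document}
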